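\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ns}{\operatorname{ns}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Critical automata and the synchronizing ratio]{Critical
  automata, minimum ideals, and the synchronizing ratio of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a uniformly random coloring of an arbitrary primitive
  digraph with $n$ vertices and constant out-degree $k$ is
  synchronizing with probability at least $1-1/k$, provided
  $k\ge C_0\log n$, where $C_0$ is an absolute constant. The bound is
  attained. This settles a conjecture of Gusev and Szyku\l a for all
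  out-degrees that are at least logarithmic; smaller out-degrees
  remain open. In the same range, the probability of failure is
  $O(k^{-2})$ outside a special class of digraphs, and it is
  exponentially small in~$k$ if there are no parallel edges.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A digraph in which $k$ edges leave every vertex becomes a
deterministic automaton when the edges leaving each vertex are colored
bijectively with the letters of a $k$-letter alphabet. The coloring is
synchronizing if some word leads all vertices to the same vertex. A
strongly connected digraph can only have such a coloring if it is
primitive. That this condition is also sufficient was conjectured by
Adler, Goodwyn, and Weiss \cite{AGW}, in connection with symbolic
dynamics, and proved thirty years later by Trahtman \cite{Trahtman}.

Trahtman's Road Coloring Theorem provides one synchronizing coloring.
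On the basis of exhaustive computations, Gusev and Szyku\l a
conjectured that in fact a large part of the colorings of every
primitive digraph are synchronizing. The proportion of such colorings
is called the synchronizing ratio. Their conjecture
\cite[Conjecture~1]{GS} states that its minimum over the primitive
digraphs with $n$ vertices and out-degree~$k$ is $1-1/k$, except for
$k=2$ and $n=6$, where it is $30/64$.

Earlier work on the abundance of synchronizing colorings follows two
lines. In the first, the digraph is itself random. Skvortsov and Zaks
\cite{SZ} showed that a random automaton with $n$ states and more than
$18\ln n$ letters is synchronizing with high probability, and two
letters were later shown to suffice \cite{Berlinkov,Nicaud}. Such
results give no information on a prescribed digraph. The second line
rests on Friedman's use of the Perron--Frobenius eigenvector
\cite{Friedman}. Gusev and Pribavkina \cite{GP} obtained the lower
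bound $1-s/k$ when the coordinates of that vector admit only $s$
partitions into blocks of equal sum, at most one for each value of the
sum. D'Angeli and Rodaro \cite{DR} gave a further sufficient condition
of this kind for all colorings to be synchronizing, and showed that it
is NP-complete to decide whether some coloring is not. These
conditions on the eigenvector are restrictive: they fail, for
instance, for Eulerian digraphs with a composite number of vertices.

In this paper, we prove the conjecture whenever $k\ge C_0\log n$, for
an absolute constant~$C_0$ and with no further assumption on the
digraph (Theorem~\ref{t:main}). Thus, the logarithmic range in which
Skvortsov and Zaks treated the average case is now covered in the
worst case, with the sharp constant. We do not prove the whole
conjecture: out-degrees below this threshold, and in particular
bounded out-degree, remain open.

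Every non-synchronizing coloring has a quotient that is critical, in
the sense that it is not synchronizing while all its proper quotients
are. We classify such quotients by the number of vertices at which
they distinguish two out-neighbors. When this number is small, an
anti-concentration inequality suffices. When it is large, we erase
some of the colors at many of those vertices. A linear independence
argument shows that the remaining colors leave at most $n$
possibilities for the transition monoid of the quotient. The quotient
is then recovered from the minimum ideal of that monoid, up to
polynomially many choices, and it imposes a constraint at each of many
vertices where colors were erased. The count of choices uses a theorem
of Pyber on maximal subgroups, which depends on the classification of
finite simple groups. The rest of the proof is elementary.

The bounds obtained, and the case that is not covered, are collected
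in Table~\ref{tab:summary} in Section~\ref{sec:ratio}.

\section{Preliminaries}
\label{sec:prelims}

For background on finite monoids and their actions, see
\cite{BPR,RS}. Logarithms are in base~$2$. No attempt is made to
optimize constants.

\subsection{Digraphs and colorings}
\label{sec:digraphs}

Throughout, $G$ is a digraph with vertex set $V$, of cardinality
$n\ge2$, in which exactly $k\ge2$ edges leave each vertex. Loops and
parallel edges are allowed. We assume that $G$ is \emph{primitive}: it
is strongly connected and the lengths of its cycles have greatest
common divisor~$1$. The end of an edge $d$ is denoted $\omega(d)$.

Fix an alphabet $\Sigma$ with $k$ letters. A \emph{coloring} is a
function $\sigma$ from the edges to~$\Sigma$ which is bijective on the
edges leaving each vertex. It turns $V$ into an automaton, in which
$p\cdot w$ is the end of the path that starts at~$p$ and is labeled by
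the word~$w$. Probabilities refer to the uniform distribution on the
$(k!)^n$ colorings, so that distinct vertices are colored
independently. We denote by $\ns(G)$ the probability that the coloring
is not synchronizing. The \emph{synchronizing ratio} of~$G$ is
$1-\ns(G)$.

The following remark will be used twice. A non-constant function on an
$m$-element set has at least $m$ distinct rearrangements. Hence, a
uniformly random rearrangement of it equals a prescribed function with
probability at most $1/m$.

\subsection{Stability}
\label{sec:stability}

All automata are finite, deterministic, and complete, with input
alphabet~$\Sigma$. A \emph{congruence} is an equivalence relation on
the states that is preserved by the letters. Two states $p$ and $q$
are \emph{stable} if, for every word $u$, there is a word $v$ such
that $p\cdot uv=q\cdot uv$. As observed by Culik, Karhum\"aki, and
Kari \cite{CKK}, stability is a congruence. A set of pairwise stable
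states can be sent to a single state by merging two states at a time.
Therefore, an automaton is synchronizing whenever its quotient by
stability is.

\subsection{The linear representation}
\label{sec:linear}

A coloring $\sigma$ makes $\mathbb R^V$ into a left module over the
free algebra $\mathbb R\langle\Sigma\rangle$ through the formula
$(wf)(p)=f(p\cdot w)$. We write $w_\sigma f$ when the coloring has to
be specified. The operator $P=\frac1k\sum_{a\in\Sigma}a$ averages a
function over the outgoing edges, and so it does not depend
on~$\sigma$. Let $\pi$ be the stationary distribution of the random
walk on~$G$, and write $\pi(f)=\sum_p\pi(p)f(p)$. By the
Perron--Frobenius Theorem, $\pi$ is positive at every vertex,
$\pi(Pf)=\pi(f)$, and $P^tf$ converges to the constant $\pi(f)$.

We say that $f\in\mathbb R^V$ is \emph{flat} at a vertex $p$ if it is
constant on the out-neighbors of~$p$.

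\begin{Lemma}
  \label{l:not-flat}
  Let $f\ne0$ be such that $\pi(f)=0$. Then there is $t\ge0$ such that
  $P^tf$ is not flat at some vertex. For the least such $t$, the
  equality $wf=P^tf$ holds for every coloring and every word $w$ of
  length~$t$.
\end{Lemma}

\begin{proof}
  If $P^if$ is everywhere flat for all $i<t$, then $wf=P^tf$ for all
  words $w$ of length~$t$, by induction. Since every vertex is the end
  of some path of length~$t$, it follows that $\max|P^tf|=\max|f|$.
  This cannot hold for all~$t$, because $P^tf$ converges to~$0$.
\end{proof}

\section{Critical automata}
\label{sec:critical}

We call an automaton \emph{critical} if it is strongly connected and
not synchronizing, while its quotient by every congruence other than
equality is synchronizing. By Subsection~\ref{sec:stability}, two
stable states of a critical automaton are equal.

\subsection{Recovery from the minimum ideal}
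\label{sec:minimum-ideal}

Two automata are said to have \emph{the same transition monoid} if the
pairs of words that act equally are the same in both. To count
critical automata with a given transition monoid, we need the
following result of Pyber; see also \cite{LPS}. A subgroup is
\emph{core-free} if the action on its cosets is faithful.

\begin{Thm}[{\cite[Theorem~1.3]{Lubotzky}}]
  \label{t:Pyber}
  There is an absolute constant $c_0>0$ such that, for every $r\ge2$,
  every finite group has at most $r^{c_0}$ core-free maximal subgroups
  of index~$r$.
\end{Thm}

The next proof adapts the classical study of the permutation group
attached to the minimum ideal of a transition monoid; compare
\cite[Chapters~9 and~11]{BPR}.

\begin{Prop}
  \label{p:few-critical}
  Up to isomorphism, there are at most $n^{c_0+1}$ critical automata
  with at most $n$ states and with a given transition monoid.
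\end{Prop}

\begin{proof}
  Let $T$ be the given finite quotient of~$\Sigma^*$. Fix an
  idempotent $e$ in its minimum ideal, so that $\Gamma=eTe$ is a group
  with identity~$e$. Let $H$ be a critical automaton with transition
  monoid~$T$ and at most $n$ states. The group $\Gamma$ permutes the
  set $H\cdot e$, which has at least two elements because $H$ is not
  synchronizing. The action is faithful, since $\gamma=e\gamma$ for
  $\gamma\in\Gamma$, and it is transitive, since $H$ is strongly
  connected.

  We claim that the action is primitive. Let $\approx$ be a
  $\Gamma$-invariant equivalence relation on $H\cdot e$ other than
  equality. For $p,q\in H$, let $p\equiv q$ if
  $p\cdot ue\approx q\cdot ue$ for all $u\in T$. This is a congruence
  of~$H$, and its restriction to $H\cdot e$ is~$\approx$. As $H$ is
  critical, there is $w\in T$ such that $p\cdot w\equiv q\cdot w$ for
  all $p$ and~$q$. For $p,q\in H\cdot e$, we obtain
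  $p\cdot ewe\approx q\cdot ewe$, whence $p\approx q$. This proves the
  claim.

  Choose $h\in H\cdot e$. Its stabilizer $\Lambda$ is thus a core-free
  maximal subgroup of~$\Gamma$, of index between $2$ and~$n$. For
  $s,t\in T$, we have
  \begin{equation}
    \label{eq:recovery}
    h\cdot s=h\cdot t
    \iff
    \Lambda\,esue=\Lambda\,etue\ \text{ for all }u\in T.
  \end{equation}
  Indeed, the right side says that $h\cdot sue=h\cdot tue$ for
  all~$u$. This follows from the left side and, conversely, it makes
  $h\cdot s$ and $h\cdot t$ stable, hence equal. Since $H=h\cdot T$,
  the equivalence~\eqref{eq:recovery} shows that $\Lambda$ determines
  $H$ up to isomorphism. It remains to apply Theorem~\ref{t:Pyber}.
\end{proof}

\subsection{Obstructions and their active vertices}
\label{sec:obstructions}

An \emph{obstruction} of a coloring $\sigma$ is a congruence $\theta$
such that $V/\theta$ is critical. Equivalently, $\theta$ is maximal
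among the congruences with non-synchronizing quotient. Thus, a
coloring has an obstruction if and only if it is not synchronizing. A
vertex is \emph{active} for~$\theta$ if its out-neighbors are not all
$\theta$-equivalent. The active vertices form the \emph{active set}
$A(\theta)$, which is a union of $\theta$-classes because $\theta$ is
a congruence.

Let $F_\theta$ consist of the functions $f$ that are constant on
$\theta$-classes and satisfy $\pi(wf)=0$ for every word~$w$. It is a
submodule of~$\mathbb R^V$, and its members are flat outside
$A(\theta)$. The proof below that it is nonzero is Friedman's weight
argument \cite{Friedman}; see also the algebraic synchronization
criterion of Berlinkov and Szyku\l a \cite{BS}.

\begin{Lemma}
  \label{l:module}
  Let $\theta$ be an obstruction of a coloring.
  \begin{enumerate}[(a)]
  \item\label{item:module-a} The module $F_\theta$ contains a nonzero
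    function with values in $\{-1,0,1\}$ that vanishes outside
    $A(\theta)$. In particular, $|A(\theta)|\ge2$.
  \item\label{item:module-b} If $M$ is a nonzero submodule
    of~$F_\theta$, then two vertices $p$ and $q$ are
    $\theta$-equivalent if and only if $f(p)=f(q)$ for all $f\in M$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  \eqref{item:module-a} Consider the sets $\{p:p\cdot w\in K\}$, where
  $w$ is a word and $K$ is a $\theta$-class. They are unions of
  $\theta$-classes and none of them is~$V$. Let $B$ be one of them of
  maximum $\pi$-measure. The functions $a1_B$, with $a\in\Sigma$, are
  indicator functions of sets of the same form, whose measures have
  average $\pi(P1_B)=\pi(B)$. Hence, all these measures equal
  $\pi(B)$. By induction, $\pi(w1_B)=\pi(B)$ for every word~$w$, so
  that $f=1_B-\pi(B)$ is a nonzero element of~$F_\theta$. By
  Lemma~\ref{l:not-flat}, there are a word $w$ and letters $a,b$ with
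  $awf\ne bwf$. The function $awf-bwf$ has the required properties.
  Being annihilated by~$\pi$, it is nonzero at two vertices at least.

  \eqref{item:module-b} The relation $\rho$ of not being distinguished
  by any $f\in M$ is a congruence containing~$\theta$. Suppose that
  $V/\rho$ is synchronizing. By strong connectivity, for each vertex
  $p$ there is a word $w$ that sends $V$ into the $\rho$-class of~$p$.
  For $f\in M$, the function $wf$ is then the constant $f(p)$, and so
  $f(p)=\pi(wf)=0$. This contradicts $M\ne0$. The maximality
  of~$\theta$ now gives $\rho=\theta$.
\end{proof}

\begin{Lemma}
  \label{l:intersect}
  The active sets of any two obstructions, of possibly different
  colorings of~$G$, have a vertex in common.
\end{Lemma}

\begin{proof}
  Let $A$ and $A'$ be the two sets, and put $g_t=P^t1_A$ and
  $g'_t=P^t1_{A'}$. The function $g_t$ is constant on the classes of
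  the first obstruction, and so it is flat outside~$A$. Likewise,
  $g'_t$ is flat outside~$A'$. If $A$ and $A'$ are disjoint then, at
  every vertex, one of the two functions is flat, which yields
  $P(g_tg'_t)=g_{t+1}g'_{t+1}$. Hence,
  $\pi(g_tg'_t)=\pi(g_0g'_0)=0$ for all~$t$. But $\pi(g_tg'_t)$
  converges to $\pi(A)\pi(A')>0$.
\end{proof}

\section{Locating active vertices}
\label{sec:locating}

We show in this section that active vertices can be found with a
bounded number of guesses per vertex, without knowing the coloring.
The argument is in the spirit of the usual count of the connected sets
that contain a given vertex in a graph of bounded degree.

An edge $d$ leaving a vertex $p$ is \emph{rare} for an
obstruction~$\theta$ if at most $k/2$ of the edges leaving $p$ end in
the $\theta$-class of~$\omega(d)$. Of two edges leaving $p$ with
inequivalent ends, at least one is rare. Thus, a vertex is active if
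and only if some rare edge leaves it.

A \emph{pattern} is a nonempty family of disjoint sets of vertices,
called \emph{blocks}, each with a \emph{marked edge} that starts in
it. The union of the blocks is the \emph{support} of the pattern, and
the cardinality of the support is its \emph{size}. An obstruction
$\theta$ \emph{fits} the pattern if every block lies in a
$\theta$-class and every marked edge is rare. The support is then
contained in $A(\theta)$.

\begin{Prop}
  \label{p:patterns}
  For each edge $d$ and each $s\ge1$, there is a family
  $\mathcal L(d,s)$ of at most $9^s$ patterns of size~$s$, whose
  supports depend only on $s$ and on the origin of~$d$, such that the
  following hold for every obstruction $\theta$ of every coloring.
  \begin{enumerate}[(a)]
  \item\label{item:patterns-a} If $d$ is rare for $\theta$ and
    $|A(\theta)|\ge s$, then $\theta$ fits some pattern in
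    $\mathcal L(d,s)$.
  \item\label{item:patterns-b} For every vertex $p\notin A(\theta)$,
    there is $t\ge1$ such that all paths of length~$t$ from $p$ end in
    a single $\theta$-class, which is contained in $A(\theta)$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  For $K\subseteq V$ and $t\ge0$, let $Z(K,t)$ be the set of vertices
  from which all paths of length $t$ end in~$K$. A \emph{fork} of a
  pattern with support $R$ consists of a block~$K$, an integer
  $t\ge0$, a vertex $p\notin R$, edges $p\to y$ and $p\to z$ with
  $y\in Z(K,t)$ and $z\notin Z(K,t)$, and a path of length $t$ from
  $z$ to a vertex $x\notin K$. If a pattern has forks, choose one by a
  rule that depends only on the blocks, and define three
  \emph{children} of the pattern:
  \begin{enumerate}[(i)]
  \item add the block $\{p\}$, with marked edge $p\to y$;
  \item add the block $\{p\}$, with marked edge $p\to z$;
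  \item if $x\notin R$, add $x$ to~$K$; otherwise, merge the block
    of~$x$ with~$K$; in both cases, the new block keeps the marked
    edge of~$K$.
  \end{enumerate}
  Start from the pattern of size~$1$ with marked edge~$d$, and let
  $\mathcal L(d,s)$ consist of its descendants of size~$s$, itself
  included if $s=1$. Twice the size minus the number of blocks is
  initially~$1$ and increases at every step. Hence, the members of
  $\mathcal L(d,s)$ are reached in at most $2s-2$ steps, and there are
  at most $9^s$ of them. Their blocks do not depend on which edge with
  the given origin is marked at the start.

  Suppose that $\theta$ fits a pattern that has a fork. If $y$ and $z$
  are not $\theta$-equivalent, then $\theta$ fits one of the first two
  children. Otherwise, let $w$ be the label of the chosen path from
  $z$ to~$x$. Then $x=z\cdot w$ is equivalent to $y\cdot w\in K$, and
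  $\theta$ fits the third child. Thus, if $d$ is rare, there is a
  sequence of patterns fitted by~$\theta$, each a child of the
  previous one, which ends in a pattern without forks. Along it, the
  size grows by at most one at each step.

  Let $R$ be the support of the last pattern and let $U$ be the union
  of the sets $Z(K,t)$ over its blocks $K$ and all $t\ge0$. Note that
  $R\subseteq U$. If a vertex outside $R$ has an out-neighbor in
  $Z(K,t)$, then it belongs to $Z(K,t+1)$, as there are no forks.
  Hence, $U$ contains the in-neighbors of its elements, so that $U=V$.
  Every $p\notin R$ therefore lies in some $Z(K,t)$ with $t\ge1$. All
  words of length $t-1$ send the out-neighbors of $p$ into~$K$, and so
  their images in $V/\theta$ are stable, hence equal. This shows that
  $R=A(\theta)$, from which \eqref{item:patterns-a} follows. So does
  \eqref{item:patterns-b}, since some edge is rare by
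  Lemma~\ref{l:module}\eqref{item:module-a}.
\end{proof}

\begin{Cor}
  \label{c:few-active-sets}
  At most $s9^s$ sets of cardinality $s$ occur as active sets of
  obstructions of colorings of~$G$.
\end{Cor}

\begin{proof}
  Fix one such set $A_0$, if there is any. By Lemma~\ref{l:intersect},
  every obstruction has a rare edge $d$ that starts in~$A_0$. If its
  active set has $s$ elements, then it is the support of a pattern in
  $\mathcal L(d,s)$.
\end{proof}

\section{Small active sets}
\label{sec:small}

The results of this section hold for every value of~$n$.

\subsection{Two active vertices}
\label{sec:two}

We say that $G$ is \emph{narrow} if some coloring has an obstruction
with exactly two active vertices.

\begin{Prop}
  \label{p:narrow}
  If $G$ is narrow, then $\ns(G)\le1/k$.
\end{Prop}

\begin{proof}
  Let $A(\theta)=\{x,y\}$. By
  Lemma~\ref{l:module}\eqref{item:module-a}, the function
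  $f=1_{\{x\}}-1_{\{y\}}$ belongs to~$F_\theta$. Hence, $\{x\}$ and
  $\{y\}$ are $\theta$-classes. By
  Proposition~\ref{p:patterns}\eqref{item:patterns-b}, from each other
  vertex, all paths of a suitable positive length have the same end.
  The out-neighbors of such a vertex are stable in every coloring, and
  so it is never active. Thus, every obstruction of every coloring has
  active set $\{x,y\}$, and its module contains~$f$.

  By Lemma~\ref{l:not-flat}, some function $g=P^tf$ is not flat at
  some vertex~$p$. Neither $g$ nor $p$ depends on the coloring, and
  every non-synchronizing coloring satisfies $\pi(ag)=0$ for all
  $a\in\Sigma$. Given the colors at the vertices other than~$p$, these
  equations prescribe the function $a\mapsto g(p\cdot a)$, which is a
  uniformly random rearrangement of a non-constant function. They
  therefore hold with probability at most $1/k$.
\end{proof}

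\subsection{An anti-concentration lemma}
\label{sec:anticoncentration}

The following is an inequality of Littlewood--Offord type (cf.\
\cite{Erdos}) for random permutations. We prove it by switching.

\begin{Lemma}
  \label{l:anticoncentration}
  For $i=1,\ldots,t$, let $h_i$ be a non-constant real function on a
  $k$-element set $E_i$, and let $\sigma_i:E_i\to\Sigma$ be
  independent uniformly random bijections. Suppose that
  $u=\lceil t/2\rceil$ satisfies $1\le u\le k/4$. Then, for every
  $h:\Sigma\to\mathbb R$,
  \[
    \Pr\Bigl(\sum_{i=1}^t h_i\circ\sigma_i^{-1}=h\Bigr)
    \le(4u/k)^u.
  \]
\end{Lemma}

\begin{proof}
  Each $h_i$ attains either its maximum or its minimum at no more than
  $k/2$ points. Changing all signs if necessary and renumbering, we
  may assume that this is so for the maximum whenever $i\le u$. For
  these~$i$, fix a point $d_i$ at which $h_i$ is maximum.

  Consider a solution $(\sigma_i)_i$ of the equation and let
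  $L=\{\sigma_i(d_i):i\le u\}$. For each $i\le u$, choose a letter
  $c_i\notin L$ such that $h_i(\sigma_i^{-1}(c_i))<h_i(d_i)$. There
  are at least $k/2-u\ge k/4$ choices for each~$c_i$. Exchange the
  values $\sigma_i(d_i)$ and $c_i$ in~$\sigma_i$, for all $i\le u$,
  and call $(\tau_i)_i$ the resulting family. The letters at which
  $\sum_ih_i\circ\tau_i^{-1}$ is smaller than $h$ are exactly those
  of~$L$. Thus, $(\tau_i)_i$ determines~$L$, as well as the letters
  $c_i=\tau_i(d_i)$. To recover $(\sigma_i)_i$, it only remains to
  know the function $i\mapsto\sigma_i(d_i)\in L$, for which there are
  at most $u^u$ possibilities. Hence, the number $N$ of solutions
  satisfies $N(k/4)^u\le(k!)^tu^u$.
\end{proof}

\subsection{Exposing the active vertices}
\label{sec:exposing}

We now apply Lemma~\ref{l:anticoncentration} repeatedly, until all
active vertices have been used.

\begin{Prop}
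  \label{p:small}
  For $2\le s\le k/4$, the probability that the coloring has an
  obstruction with exactly $s$ active vertices is at most
  $s\,27^s(4s/k)^{\lceil s/2\rceil}$.
\end{Prop}

\begin{proof}
  Put $\delta=4s/k$. Fix a set $R$ of $s$ vertices and a nonzero
  function $f$ with values in $\{-1,0,1\}$ that vanishes outside~$R$.
  Let $\mathcal E$ be the event that some obstruction $\theta$
  satisfies $A(\theta)=R$ and $f\in F_\theta$. In view of
  Lemma~\ref{l:module}\eqref{item:module-a} and
  Corollary~\ref{c:few-active-sets}, it suffices to prove that
  $\Pr(\mathcal E)\le\delta^{\lceil s/2\rceil}$.

  We expose the colors at a growing set $X\subseteq R$ of vertices,
  which is initially empty. Let $S_X$ be the smallest set of functions
  that contains $f$ and contains $ag$, for all $a\in\Sigma$, whenever
  it contains a function $g$ that is flat outside~$X$. This set is
  determined by the colors at~$X$, and its members have the form $wf$.
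  If all of them are flat outside~$X$, the process stops. Otherwise,
  choose by a fixed rule some $g\in S_X$ for which the set $Y$ of
  vertices outside~$X$ at which $g$ is not flat is nonempty. If
  $Y\not\subseteq R$, the process fails. If $Y\subseteq R$, expose the
  colors at~$Y$ and test whether $\pi(ag)=0$ for all $a\in\Sigma$. The
  process fails if the answer is negative, and otherwise it continues
  with $X\cup Y$.

  In the sum $\pi(ag)=\sum_p\pi(p)g(p\cdot a)$, the terms with
  $p\notin Y$ are known before $Y$ is exposed. We may thus apply
  Lemma~\ref{l:anticoncentration} to the functions
  $d\mapsto\pi(p)g(\omega(d))$ on the edges leaving the vertices
  $p\in Y$. The test is passed with conditional probability at most
  $\delta^{\lceil|Y|/2\rceil}$. By induction on $|R\setminus X|$, the
  conditional probability of going from $X$ to~$R$ without failure is
  at most $\delta^{\lceil|R\setminus X|/2\rceil}$.

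  Suppose that $\mathcal E$ holds. Then $S_X\subseteq F_\theta$ at all
  times, and so the process never fails. When it stops, $S_X$ spans a
  nonzero submodule of~$F_\theta$ whose members are flat outside~$X$.
  By Lemma~\ref{l:module}\eqref{item:module-b}, no vertex outside $X$
  is active, that is, $X=R$. The required bound follows.
\end{proof}

\section{Large active sets}
\label{sec:large}

The bound of Proposition~\ref{p:small} is only useful while $s$ is a
small fraction of~$k$. For larger active sets, we count critical
quotients instead of functions.

\subsection{Erasing colors}
\label{sec:erasing}

Let $I$ be a nonempty set of vertices and, for each $x\in I$, let
$\Sigma_x$ be a set of $m\ge3$ letters. Given a coloring, \emph{erase}
the colors of the edges that leave some $x\in I$ and have their color
in~$\Sigma_x$. What remains is called the \emph{visible part} of the
coloring. Conditionally on the visible part, the $m$ erased edges at
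$x$ are matched with $\Sigma_x$ uniformly at random, independently for
distinct $x\in I$.

We work in one of the following two settings:
\begin{enumerate}[(A)]
\item\label{item:setting-A} the sets $\Sigma_x$ are pairwise disjoint;
\item\label{item:setting-B} a vertex $\bar x\in V\setminus I$ is given
  for each $x\in I$.
\end{enumerate}
An obstruction $\theta$ is \emph{admissible} if, for every $x\in I$,
the vertices $x\cdot a$ with $a\in\Sigma_x$ are not all
$\theta$-equivalent and, in setting~\eqref{item:setting-B}, moreover
$x\mathrel\theta\bar x$.

\begin{Lemma}
  \label{l:few-monoids}
  As $\theta$ ranges over the admissible obstructions of the colorings
  with a given visible part, the automata $V/\theta$ have at most $n$
  different transition monoids.
\end{Lemma}

\begin{proof}
  For each such coloring and obstruction, choose a simple submodule
  $M$ of~$F_\theta$. By Lemma~\ref{l:module}\eqref{item:module-b}, two
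  words act equally on $M$ if and only if they act equally on
  $V/\theta$. Hence, the isomorphism class of $M$ determines the
  transition monoid. Let $M_1,\ldots,M_r$ be pairwise non-isomorphic
  modules obtained in this way, from colorings $\sigma_i$ and
  obstructions~$\theta_i$. It suffices to show that they are linearly
  independent subspaces of~$\mathbb R^V$, for then $r\le n$.

  In the external direct sum $M_1\oplus\cdots\oplus M_r$, consider the
  subspace
  \[
    N=\{(f_1,\ldots,f_r):f_1+\cdots+f_r=0\text{ in }\mathbb R^V\}.
  \]
  We claim that $N$ is a submodule, even though the actions on the
  summands come from different colorings. Let $(f_i)_i\in N$ and
  $a\in\Sigma$, and put $g=\sum_ia_{\sigma_i}f_i$. We must show that
  $g=0$. Unless $p\in I$ and $a\in\Sigma_p$, the letter $a$ leads from
  $p$ to the same vertex $q$ in all the colorings, so that
  $g(p)=\sum_if_i(q)=0$. In setting~\eqref{item:setting-A}, this
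  leaves at most one vertex. The function $g$ vanishes there too,
  because $\pi(g)=\sum_i\pi(a_{\sigma_i}f_i)=0$ and $\pi$ is positive.
  In setting~\eqref{item:setting-B}, each function $a_{\sigma_i}f_i$
  is constant on $\theta_i$-classes, so that $g(x)=g(\bar x)=0$ for
  $x\in I$. This proves the claim.

  A nonzero submodule of a direct sum of pairwise non-isomorphic
  simple modules contains one of the summands. Since $N$ contains none
  of them, it is zero.
\end{proof}

Put $\kappa=c_0+3$, where $c_0$ is the constant of
Theorem~\ref{t:Pyber}.

\begin{Prop}
  \label{p:erasing}
  In either setting, and conditionally on any visible part, the
  probability that the coloring has an admissible obstruction is at
  most
  \[
    n^\kappa\Bigl(\frac2{m-1}\Bigr)^{|I|/2}.
  \]
\end{Prop}

\begin{proof}
  Fix the visible part and a vertex~$o$. By Lemma~\ref{l:few-monoids}
  and Proposition~\ref{p:few-critical}, there are, up to isomorphism,
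  at most $n^\kappa$ possibilities for the pair $(H,h)$ consisting of
  the quotient by an admissible obstruction and the class of~$o$. Fix
  such a pair. Let $\mathcal E$ be the event that there is a
  homomorphism of automata $\varphi:V\to H$ such that $\varphi(o)=h$
  and, for each $x\in I$, the function $a\mapsto\varphi(x)\cdot a$ is
  not constant on~$\Sigma_x$. It suffices to prove that
  $\Pr(\mathcal E)\le(2/(m-1))^{|I|/2}$.

  Choose in $G$ a tree $D$, directed away from its root~$o$, which
  contains $I$ and has all its leaves in~$I$. Let $J$ be the set of
  the vertices of~$I$ that are left by at most one edge of~$D$. A
  rooted tree has more leaves than vertices with several children, and
  so $|J|\ge|I|/2$.

  In a first round, expose all colors at $I\setminus J$, and then the
  colors of the edges of~$D$, proceeding from the root. For a vertex
  $p$ of~$D$, let $\psi(p)=h\cdot w$, where $w$ labels the path of $D$
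  from $o$ to~$p$. If $\varphi$ exists, then it agrees with $\psi$
  on~$I$. For $x\in J$, call a letter $a\in\Sigma_x$
  \emph{exceptional} if the function $c\mapsto\psi(x)\cdot c$ is
  constant on $\Sigma_x\setminus\{a\}$ but not on~$\Sigma_x$. As
  $m\ge3$, there is at most one such letter. Let $X$ be the set of
  those $x\in J$ that are left by an erased edge of~$D$ which receives
  an exceptional letter. Since $\psi(x)$ is known before that edge is
  exposed, we have
  \begin{equation}
    \label{eq:first-round}
    \Pr(X=X_0)\le m^{-|X_0|}\quad\text{for every }X_0\subseteq J.
  \end{equation}

  We claim that the first round leaves at most one candidate
  for~$\varphi$. Suppose that $\varphi_1,\varphi_2:V\to H$ agree on
  $I$ and satisfy $\varphi_i(p\cdot a)=\varphi_i(p)\cdot a$ for all
  $p\notin I$ and $a\in\Sigma$, a condition that involves only visible
  colors. Let $p$ be a vertex and $u$ a word. In any one completion of
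  the coloring, choose $v$ so that the path labeled $uv$ from $p$
  meets~$I$, and let $w$ be the shortest prefix of $uv$ with
  $p\cdot w\in I$. Then
  \[
    \varphi_1(p)\cdot w=\varphi_1(p\cdot w)
    =\varphi_2(p\cdot w)=\varphi_2(p)\cdot w,
  \]
  so that $\varphi_1(p)\cdot uv=\varphi_2(p)\cdot uv$. Thus,
  $\varphi_1(p)$ and $\varphi_2(p)$ are stable states of the critical
  automaton~$H$, which proves the claim.

  In a second round, expose the remaining colors. We may assume that
  the candidate $\varphi$ exists and that
  $a\mapsto\varphi(x)\cdot a$ is not constant on $\Sigma_x$ for any
  $x\in I$, since otherwise $\mathcal E$ fails. Let
  $x\in J\setminus X$. There are $m$ or $m-1$ letters still to be
  assigned at~$x$ and, by the definition of~$X$, the function
  $a\mapsto\varphi(x)\cdot a$ is not constant on them. For $\varphi$
  to be a homomorphism, each remaining edge $d$ at $x$ must receive a
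  letter $a$ with $\varphi(x)\cdot a=\varphi(\omega(d))$. This
  prescribes a rearrangement of a non-constant function, and so it has
  probability at most $1/(m-1)$, independently for distinct~$x$.
  Together with~\eqref{eq:first-round}, this gives
  \[
    \Pr(\mathcal E)
    \le\sum_{X_0\subseteq J}m^{-|X_0|}(m-1)^{-|J\setminus X_0|}
    \le\Bigl(\frac2{m-1}\Bigr)^{|J|}
    \le\Bigl(\frac2{m-1}\Bigr)^{|I|/2}.\qedhere
  \]
\end{proof}

\subsection{The probability of fitting a pattern}
\label{sec:fitting}

From now on, let $m_0=2^{38}$ and $u=\lfloor k/m_0\rfloor$. Patterns
with few blocks are handled in setting~\eqref{item:setting-B} and
patterns with many blocks in setting~\eqref{item:setting-A}.

\begin{Lemma}
  \label{l:fitting}
  Suppose that $k\ge m_0$. For each pattern of size $4u$, the
  probability that some obstruction of the coloring fits it is at most
  $2n^\kappa2^{-14u}$.
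\end{Lemma}

\begin{proof}
  Suppose first that there are at most $2u$ blocks. Choose a
  representative of each block and let $I$ consist of the other
  vertices of the support, so that $|I|\ge2u$. For $x\in I$, let
  $\bar x$ be the representative of its block and let
  $\Sigma_x=\Sigma$. An obstruction that fits the pattern is
  admissible in setting~\eqref{item:setting-B}. By
  Proposition~\ref{p:erasing}, the probability in question is at most
  $n^\kappa(2/(k-1))^u\le n^\kappa2^{-36u}$.

  Suppose now that there are more than $2u$ blocks, and choose $2u$
  marked edges. They have distinct origins, and so their colors are
  independent. When these are exposed one by one, each repeats an
  earlier color with conditional probability at most $2u/k$. Hence,
  the probability that fewer than $u$ distinct colors appear is at
  most
  \begin{equation}
    \label{eq:repeats}
    \binom{2u}u(2u/k)^u\le(8u/k)^u\le2^{-35u}.
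  \end{equation}
  Otherwise, some $u$ of the edges have distinct colors. Fix one of
  the at most $4^u$ sets of $u$ edges, say $\{d_x:x\in I\}$, where
  $d_x$ starts at~$x$. Let $\mathcal D$ be the event that these edges
  have distinct colors, and $\mathcal R$ the event that they are all
  rare for some obstruction.

  Fix pairwise disjoint sets $\Sigma_x$ of $m_0$ letters, for
  $x\in I$, which is possible because $m_0u\le k$. Let $\mathcal Z$ be
  the event that the color of $d_x$ lies in $\Sigma_x$ for all
  $x\in I$, and $\mathcal A$ the event that there is an admissible
  obstruction in setting~\eqref{item:setting-A}. Since $\mathcal Z$ is
  determined by the visible part, Proposition~\ref{p:erasing} yields
  \begin{equation}
    \label{eq:A-given-Z}
    \Pr(\mathcal A\mid\mathcal Z)
    \le n^\kappa\Bigl(\frac2{m_0-1}\Bigr)^{u/2}
    \le n^\kappa2^{-18u}.
  \end{equation}
  We claim that
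  \begin{equation}
    \label{eq:relabel}
    \Pr(\mathcal A\mid\mathcal Z)
    \ge4^{-u}\Pr(\mathcal R\mid\mathcal D).
  \end{equation}

  Choose $\sigma$ uniformly in~$\mathcal D$, and then choose a
  permutation $\rho$ of~$\Sigma$ uniformly among those for which
  $\rho\circ\sigma\in\mathcal Z$. The number of such permutations does
  not depend on~$\sigma$, and
  $(\sigma,\rho)\mapsto(\rho\circ\sigma,\rho)$ is a bijection onto
  $\mathcal Z\times\operatorname{Sym}(\Sigma)$. Hence,
  $\rho\circ\sigma$ is uniform in~$\mathcal Z$. Moreover, it has the
  same obstructions as~$\sigma$. Suppose that all $d_x$ are rare for
  an obstruction $\theta$ of~$\sigma$. Expose the $u$ letters
  $\rho(\sigma(d_x))$. Then, for each $x\in I$ in turn, choose another
  letter of~$\Sigma_x$ and expose its preimage under~$\rho$. At least
  $k/2$ letters lead, under~$\sigma$, from $x$ to a vertex that is not
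  equivalent to~$\omega(d_x)$, and fewer than $2u$ letters have had
  their images exposed. So, the new preimage is one of the former with
  conditional probability at least $(k/2-2u)/k\ge1/4$. If this happens
  for all $x\in I$, then $\theta$ is admissible for
  $\rho\circ\sigma$. This proves~\eqref{eq:relabel}.

  From \eqref{eq:A-given-Z} and~\eqref{eq:relabel}, we obtain
  $\Pr(\mathcal R\cap\mathcal D)\le n^\kappa2^{-16u}$. Summing over
  the sets of $u$ edges and adding~\eqref{eq:repeats}, we get the
  stated bound.
\end{proof}

\begin{Prop}
  \label{p:large}
  If $k\ge m_0$, then the probability that the coloring has an
  obstruction with at least $4u$ active vertices is at most
  $2kn^{\kappa+1}2^{-u}$.
\end{Prop}

\begin{proof}
  By Proposition~\ref{p:patterns}\eqref{item:patterns-a}, such an
  obstruction fits one of at most $nk\,9^{4u}\le nk\,2^{13u}$ patterns
  of size~$4u$. Apply Lemma~\ref{l:fitting} to each of them.
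\end{proof}

\section{The synchronizing ratio}
\label{sec:ratio}

The estimates of the two preceding sections cover all possible sizes
of active sets.

\begin{Thm}
  \label{t:estimate}
  There is an absolute constant $C$ such that the following hold for
  every primitive digraph $G$ with $n\ge2$ vertices and
  out-degree~$k$.
  \begin{enumerate}[(a)]
  \item\label{item:estimate-a} If $G$ is not narrow, then
    $\ns(G)\le Ck^{-2}+n^C2^{-k/C}$.
  \item\label{item:estimate-b} If $G$ has no parallel edges, then
    $\ns(G)\le n^C2^{-k/C}$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  If $C\ge m_0$, both bounds exceed $1$ for $k<m_0$, and so we assume
  that $k\ge m_0$. Since $u>k/m_0-1$ and $n\ge2$, the bound of
  Proposition~\ref{p:large} is at most $n^C2^{-k/C}$ for a
  sufficiently large absolute constant~$C$.

  \eqref{item:estimate-a} Every non-synchronizing coloring has an
  obstruction, and that obstruction has at least three active
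  vertices. For $3\le s<4u$, we have $4s/k\le2^{-34}$ and
  $\lceil s/2\rceil\ge2$. By Proposition~\ref{p:small}, these values
  of $s$ contribute at most
  \[
    \frac{16}{k^2}\sum_{s\ge3}s^3\,27^s\,2^{-34(\lceil s/2\rceil-2)},
  \]
  and the series converges. The values $s\ge4u$ are covered by
  Proposition~\ref{p:large}.

  \eqref{item:estimate-b} For every obstruction~$\theta$, some vertex
  has all its out-neighbors in $A(\theta)$. This is clear if
  $A(\theta)=V$. Otherwise, take $p$ and $t$ as in
  Proposition~\ref{p:patterns}\eqref{item:patterns-b}, and consider
  the end of a path of length $t-1$ from~$p$. In the absence of
  parallel edges, it follows that $|A(\theta)|\ge k\ge4u$, so that
  Proposition~\ref{p:large} applies to all obstructions.
\end{proof}

We may now establish the conjecture of Gusev and Szyku\l a in the
announced range. Digraphs with ratio $1-1/k$ were already given
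in~\cite{GS}; we include an example so that the proof covers
every~$n$.

\begin{Thm}
  \label{t:main}
  There is an absolute constant $C_0$ such that, whenever $n\ge2$ and
  $k\ge C_0\log n$, the minimum of the synchronizing ratio over all
  primitive digraphs with $n$ vertices and out-degree $k$ is $1-1/k$.
  It is attained only by narrow digraphs, and all other digraphs have
  synchronizing ratio at least $1-C_0k^{-2}$.
\end{Thm}

\begin{proof}
  Let $C$ be as in Theorem~\ref{t:estimate}. Choose
  $C_0>\max\{2C^2,C+1\}$ so that $2^{-k/(2C)}\le k^{-2}$ for all
  $k\ge C_0$. The hypothesis gives $k\ge C_0$ and $n^C\le2^{k/(2C)}$.
  If $G$ is not narrow, we obtain $\ns(G)\le(C+1)k^{-2}<1/k$. If $G$
  is narrow, then $\ns(G)\le1/k$ by Proposition~\ref{p:narrow}.

  To see that the bound is attained, take the vertices
  $0,1,\ldots,n-1$. Give the vertex $0$ one edge to~$1$ and $k-1$
  loops. Give the vertex $n-1$ one edge to~$0$ and $k-1$ edges to~$1$.
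  For $0<i<n-1$, let all $k$ edges from $i$ go to $i+1$. This digraph
  is strongly connected and has a loop, and so it is primitive. With
  probability $1/k$, the edges $0\to1$ and $n-1\to0$ receive the same
  color. Every letter then permutes the vertices, and the coloring is
  not synchronizing.
\end{proof}

The order $k^{-2}$ cannot be improved. Consider a directed triangle
with $k-1$ loops at each vertex. From no vertex do all paths of a
given positive length have the same end, and so this digraph is not
narrow, by the proof of Proposition~\ref{p:narrow}. With probability
$k^{-2}$, the three edges of the triangle receive the same color, and
then all letters act as permutations.

The hypothesis on $k$ is needed only to absorb the power of $n$ in
Proposition~\ref{p:large}. The saving available for that purpose is
exponential in the number of vertices at which colors are erased. In
setting~\eqref{item:setting-A}, each of these vertices requires
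letters of its own, so that their number is at most linear in~$k$. We
do not know how to remove this restriction, nor whether the
synchronizing ratio is bounded away from zero for fixed~$k$.
Table~\ref{tab:summary} lists the bounds proved here and the remaining
case.

\begin{table}[h]
  \centering
  \begin{tabular}{l|l|l}
    digraphs & out-degree & upper bound for $\ns(G)$ \\
    \hline
    narrow & any & $1/k$, attained \\
    all & $k\ge C_0\log n$ & $1/k$, attained \\
    not narrow & $k\ge C_0\log n$ & $C_0k^{-2}$, order attained \\
    no parallel edges & $k\ge C_0\log n$ & $2^{-k/(2C)}$ \\
    all & $k<C_0\log n$ & conjecture open \\
    \multicolumn{3}{c}{}
  \end{tabular}
  \caption{Proportion of non-synchronizing colorings of primitive
    digraphs}
  \label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{AGW}
R.~L. Adler, L.~W. Goodwyn, and B.~Weiss, \emph{Equivalence of
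  topological Markov shifts}, Israel J. Math. \textbf{27} (1977),
49--63.

\bibitem{Berlinkov}
M.~V. Berlinkov, \emph{On the probability of being synchronizable},
arXiv:1304.5774.

\bibitem{BS}
M.~V. Berlinkov and M.~Szyku\l a, \emph{Algebraic synchronization
  criterion and computing reset words}, Inform. Sci. \textbf{369}
(2016), 718--730.

\bibitem{BPR}
J.~Berstel, D.~Perrin, and C.~Reutenauer, \emph{Codes and automata},
Cambridge University Press, 2010.

\bibitem{CKK}
K.~Culik~II, J.~Karhum\"aki, and J.~Kari, \emph{A note on synchronized
  automata and road coloring problem}, Developments in Language Theory
2001, Lecture Notes in Comput. Sci., vol. 2295, Springer, 2002,
pp.~175--185.

\bibitem{DR}
D.~D'Angeli and E.~Rodaro, \emph{On totally synchronizing graphs},
arXiv:2607.17335.

\bibitem{Erdos}
P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer.
Math. Soc. \textbf{51} (1945), 898--902.

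\bibitem{Friedman}
J.~Friedman, \emph{On the road coloring problem}, Proc. Amer. Math.
Soc. \textbf{110} (1990), 1133--1135.

\bibitem{GP}
V.~V. Gusev and E.~V. Pribavkina, \emph{On synchronizing colorings and
  the eigenvectors of digraphs}, Mathematical Foundations of Computer
Science (MFCS 2016), LIPIcs, 2016; see also arXiv:1511.09079.

\bibitem{GS}
V.~V. Gusev and M.~Szyku\l a, \emph{On the number of synchronizing
  colorings of digraphs}, Implementation and Application of Automata
(CIAA 2015), Springer, 2015; arXiv:1508.02133.

\bibitem{LPS}
M.~W. Liebeck, L.~Pyber, and A.~Shalev, \emph{On a conjecture of G.~E.
  Wall}, J. Algebra \textbf{317} (2007), 184--197.

\bibitem{Lubotzky}
A.~Lubotzky, \emph{The expected number of random elements to generate
  a finite group}, J. Algebra \textbf{257} (2002), 452--459.

\bibitem{Nicaud}
C.~Nicaud, \emph{Fast synchronization of random automata},
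APPROX/RANDOM 2016, LIPIcs, 2016; arXiv:1404.6962.

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite
  semigroups}, Springer, 2009.

\bibitem{SZ}
E.~Skvortsov and Yu.~Zaks, \emph{Synchronizing random automata},
Discrete Math. Theor. Comput. Sci. \textbf{12} (2010), no.~4, 95--108.

\bibitem{Trahtman}
A.~N. Trahtman, \emph{The road coloring problem}, Israel J. Math.
\textbf{172} (2009), 51--60.

\end{thebibliography}

\end{document}
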